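# Three contractions: a short proof of the comparison theorem for cyclic homologies of crossed modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donadze, Inassaridze, Khmaladze and Ladra related the cyclic homology of the nerve of a crossed module of algebras to its cotriple cyclic homology by two long exact sequences. We deduce their theorem from one commutative diagram, whose horizontal arrows are quasi-isomorphisms because of three explicit contractions. The proof quotes no theorem on cyclic or cotriple homology and uses no spectral sequence. It works at chain level, over any commutative ring containing $\mathbb Q$. An independent appendix gives a direct proof of the excision theorem of the same paper.

## 1. The theorem

Let $k$ be a commutative ring containing $\mathbb Q$; in [DIKL] it is a field. Algebras are associative $k$-algebras, not necessarily unital. We write $B_\natural=B/[B,B]$, and $TV=\bigoplus_{m\ge1}V^{\otimes m}$ for the free algebra on a module $V$. Shifts are $K[j]_n=K_{n-j}$. The definitions below are those of [DIKL].

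**Cyclic homology.** The cyclic bicomplex of an algebra $B$ has $B^{\otimes(n+1)}$ throughout row $n$. Its columns carry alternately the Hochschild differential $b$ and the bar differential $-b'$. Its rows carry alternately $1-t$ and $N=1+t+\dots+t^n$, where
$$t(x_0\otimes\dots\otimes x_n)=(-1)^nx_n\otimes x_0\otimes\dots\otimes x_{n-1}.$$
Its total complex is $CC(B)$, and that of its first two columns is $CC^{\{2\}}(B)$.

**Crossed modules.** A crossed module $X=(R,A,\rho)$ consists of an algebra $A$, an $A$-bimodule $R$, and a bimodule map $\rho:R\to A$ with $\rho(r)r'=r\rho(r')$. This common value is the product $rr'$ in $R$. The nerve of $X$ is the simplicial algebra $\mathfrak N_qX=R\rtimes(\cdots(R\rtimes A)\cdots)$, with underlying module $R^q\oplus A$. On $(r_1,\dots,r_q,a)$, the face $d_0$ deletes $r_1$, the face $d_i$ for $0<i<q$ replaces $r_i,r_{i+1}$ by their sum, and $d_q$ replaces $r_q,a$ by $\rho(r_q)+a$. Put
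$$CC(X)=\operatorname{Tot}CC(\mathfrak N_*X),\qquad HC_n(X)=H_nCC(X),$$
and define $CC^{\{2\}}(X)$ and its homology $HH_n(X)$ likewise. With $X^0=(0,A,0)\subseteq X$, put
$$\beta(X)=CC^{\{2\}}(X)/CC^{\{2\}}(X^0),\qquad \gamma(X)=CC(X)/CC(X^0).$$

**Cotriple homology.** Let $u_1V$ and $u_2V$ be two copies of $V=R\oplus A$. The crossed module $\mathcal FX$ is the inclusion into $T(u_1V\oplus u_2V)$ of the ideal generated by $u_1V$. The counit $\varepsilon:\mathcal FX\to X$ is the morphism with
$$u_1(r,a)\mapsto r\in R,\qquad u_2(r,a)\mapsto a\in A.$$
The cotriple resolution of $X_{-1}=X$ is
$$X_p=\mathcal F^{p+1}X=(R_p,A_p,\mathrm{inc}),\qquad d_i=\mathcal F^i\varepsilon_{\mathcal F^{p-i}X}.$$
The cotriple cyclic homology $\mathcal{HC}_n(X)$ is the linear map $H_n(R_*/[A_*,R_*])\to H_n((A_*)_\natural)$. Its source is denoted $\xi\mathcal{HC}_n(X)$ in [DIKL]. We abbreviate it to
$$L_n=H_n(R_*/[A_*,R_*]).$$

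**Theorem 1** ([DIKL, §5], for $k$ a field). *For every crossed module $X=(R,A,\rho)$ there are natural exact sequences*
$$
\begin{gathered}
\cdots\to HC_{n+1}(X)\to L_n\to HC_n(A)\to HC_n(X)\to\cdots\\
\cdots\to HC_1(X)\to R/[A,R]\xrightarrow{\ \rho\ }A/[A,A]\to A/(\rho R+[A,A])\to0
\end{gathered}\tag{1}
$$
*and*
$$
\begin{gathered}
\cdots\to L_{n-1}\to H_{n+1}\beta(X)\to L_n\to L_{n-2}\to\cdots\\
\cdots\to H_3\beta(X)\to L_2\to L_0\to H_2\beta(X)\to L_1\to0.
\end{gathered}\tag{2}
$$
*Moreover, $H_1\beta(X)\cong L_0\cong R/[A,R]$.*

## 2. Previous work and what is new

The only earlier proof I know is that of [DIKL]; the analogue of (1) for groups is due to Grandjeán, Ladra and Pirashvili [GLP]. After establishing invariance under aspherical augmentations, [DIKL] studies the quotient complex $\gamma$ in four stages:

1. It computes $H_0\gamma$ and $H_1\gamma$ from the bicomplexes.
2. It computes the higher homology of $\gamma$ on projective crossed modules, using a long exact sequence and the quoted cyclic homology of free algebras.
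3. It shows that $\gamma$ preserves resolutions.
4. It compares the two spectral sequences of $\gamma$ applied to a resolution.

We do not compute with $\beta$ or $\gamma$ at all. We resolve $CC$ itself, whose $H_0$ is visible from the definition, and obtain the following stronger statement.

**Theorem 2.** *Put $Q_p=A_p/R_p$. There is a commutative diagram, natural in $X$, whose horizontal arrows are quasi-isomorphisms:*
$$
\begin{array}{ccccc}
CC(X^0)&\xleftarrow{\ \sim\ }&\operatorname{Tot}CC(X_*^0)&\xrightarrow{\ \sim\ }&(A_*)_\natural\\
\downarrow&&\downarrow&&\downarrow\\
CC(X)&\xleftarrow{\ \sim\ }&\operatorname{Tot}CC(X_*)&\xrightarrow{\ \sim\ }&(Q_*)_\natural .
\end{array}\tag{3}
$$
*Here $X_p^0=(0,A_p,0)$. The right vertical arrow is surjective, with kernel $R_*/[A_*,R_*]$.*

Sequence (1) is then the homology sequence of the right column. The proof needs no Moore complexes, projective classes or comparison of resolutions, and it proves the fact about free algebras that [DIKL] quotes. It also gives three things beyond the original statement:

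- The ground ring is any commutative $\mathbb Q$-algebra, with no flatness assumption.
- $HC_n(X)$ is itself the $n$-th cotriple derived functor of $HC_0$.
- The arrow $L_n\to HC_n(A)$ in (1) is the linear map $\mathcal{HC}_n(X)$.

**Credit.** The method is that of acyclic models [BB], and the contractions are of classical type. The vanishing in Lemma 3 is due to Loday and Quillen [LQ]. The description of cyclic homology of algebras as a derived functor goes back to Feigin and Tsygan [FT]; see [IL] for the cotriple form. The group analogue of the bottom row of (3) is due to Donadze and Van der Linden [DV]. For *inclusion* crossed modules, a diagram like (3) appears in [DIKL, §4.2], where it rests on the derived functor theorem and Quillen's five-term sequence. Our contribution is to prove (3) directly for all crossed modules and to read the whole of Theorem 1 from it.

## 3. Three contractions

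Besides the long exact homology sequence, we use one elementary fact. It follows from the five lemma by induction on the number of rows or columns.

> **(∗)** A map of first-quadrant bicomplexes that is a quasi-isomorphism on every row, or on every column, is a quasi-isomorphism on total complexes.

A *contraction* of an augmented simplicial module $M_*\to M_{-1}$ is a family of linear maps $s:M_p\to M_{p+1}$, $p\ge-1$, with
$$d_0s=1,\qquad d_{i+1}s=sd_i\quad(0\le i\le p).\tag{4}$$
These identities are preserved by every functor, additive or not. They give $\partial s+s\partial=1$ for $\partial=\sum(-1)^id_i$.

Consequently, if an augmented simplicial chain complex $K_*\to K_{-1}$ in non-negative degrees has a contraction in each chain degree, then $\operatorname{Tot}K_*\to K_{-1}$ is a quasi-isomorphism by (∗). The contraction need not commute with the chain differential, so our maps need only be linear, not multiplicative.

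**Lemma 1 (the resolution).** *The augmentations $\operatorname{Tot}CC(X_*)\to CC(X)$ and $\operatorname{Tot}CC(X_*^0)\to CC(X^0)$ are quasi-isomorphisms.*

*Proof.* The pair of linear maps
$$s_X:\qquad r\mapsto u_1(r,0),\qquad a\mapsto u_2(0,a)$$
is a section of $\varepsilon_X$, natural in $X$. The faces of $X_{p+1}=\mathcal FX_p$ are $d_0=\varepsilon_{X_p}$ and $d_{i+1}=\mathcal Fd_i$, so the maps $s_{X_p}$ satisfy (4).

Each $CC_n(X)$ is a direct sum of tensor powers of the modules $R^q\oplus A$, so it is a functor of the pair of modules $(R,A)$. The same holds for $CC_n(X^0)$. Both therefore inherit the contraction. ∎

**Lemma 2 (the nerve).** *Let $I$ be an ideal of an algebra $F$ such that $\pi:F\to Q=F/I$ has an algebra section $\sigma$. Then $\pi$ induces a quasi-isomorphism $CC(I,F,\mathrm{inc})\to CC(Q)$ and an exact sequence*
$$0\to I/[F,I]\to F_\natural\to Q_\natural\to0.$$

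*Proof.* Augment the nerve by $\pi$. Put $s=\sigma$ on $Q$, and
$$s(r_1,\dots,r_q,a)=(\sigma\pi a-a-r_1-\dots-r_q,\ r_1,\dots,r_q,\ a).$$
The identities $d_0s=1$ and $d_1s=sd_0$ are immediate. The remaining identities in (4) hold because the faces $d_i$ with $i\ge1$ preserve both $\pi a$ and $a+r_1+\dots+r_q$. Since $CC_n(B)$ is a functor of the module underlying $B$, it inherits this contraction.

For the exact sequence, $F=I\oplus\sigma Q$ gives $[F,F]=[F,I]\oplus[\sigma Q,\sigma Q]$. ∎

In particular, the case $I=0$ shows that $HC_n(X^0)=HC_n(A)$.

**Lemma 3 (free algebras).** *If $Q=TV$, then the projection $CC(Q)\to Q_\natural$, with $Q_\natural$ in degree $0$, is a quasi-isomorphism.*

*Proof.* On $Q^{\otimes(n+1)}$, the operator $N/(n+1)$ is an idempotent with image $\ker(1-t)$ and kernel $\operatorname{im}(1-t)$. By (∗), $CC(Q)$ therefore maps quasi-isomorphically onto Connes' complex
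$$C_n^\lambda=Q^{\otimes(n+1)}/\operatorname{im}(1-t),$$
with differential $b$ and $H_0=Q_\natural$. This complex is the direct sum of subcomplexes $C^\lambda(m)$, where $m\ge1$ counts the letters from $V$.

Write $m$ letters around a circle. A chain of degree $n$ cuts the circle at $n+1$ of its $m$ gaps, and $b$ removes one cut at a time, like the boundary of a simplex.

To make this precise, let $e_i$ stand for the gap after the $i$-th letter. Let $\Delta_n=\Lambda^{n+1}(ke_1\oplus\dots\oplus ke_m)$, $n\ge0$, be the chain complex of the simplex with vertices $e_i$. The generator $g$ of $\mathbb Z/m$ acts by $e_i\mapsto e_{i+1}$ (indices modulo $m$) and $v_1\cdots v_m\mapsto v_mv_1\cdots v_{m-1}$. For $i_0<\dots<i_n$, define
$$\phi(v_1\cdots v_m\otimes e_{i_0}\wedge\dots\wedge e_{i_n})=w_0\otimes\dots\otimes w_n,$$
where $w_0=v_{i_n+1}\cdots v_mv_1\cdots v_{i_0}$ and $w_j=v_{i_{j-1}+1}\cdots v_{i_j}$ for $j\ge1$.

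Deleting $e_{i_j}$ multiplies $w_j$ by its cyclic successor, so $\phi\partial=b\phi$. On the displayed element, $\phi g=\phi$ if $i_n<m$, and $\phi g=t\phi$ if $i_n=m$. Hence $\phi$ induces a chain map on coinvariants,
$$(V^{\otimes m}\otimes\Delta_*)_{\mathbb Z/m}\longrightarrow C^\lambda(m).$$
It is an isomorphism. The inverse concatenates $w_0,\dots,w_n$ and marks the gap after each $w_j$. This is well defined because it turns $t$ into rotation by the length of $w_n$.

Now contract the simplex to its barycentre:
$$h(x)=\tfrac1m(e_1+\dots+e_m)\wedge x.$$
The map $h$ commutes with $g$ and satisfies $\partial h+h\partial=1$ in positive degrees. Thus $1\otimes h$ descends to the coinvariants, and $H_nC^\lambda(m)=0$ for $n>0$. ∎

This lemma is the only place where $\mathbb Q\subseteq k$ is used.

## 4. Proofs of the theorems

**Proof of Theorem 2.** For any crossed module $X$ we have $CC_0(X)=A$. The differentials into this term are $b$, $1-t=0$, and $d_0-d_1:(r,a)\mapsto-\rho(r)$. So there is a natural projection
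$$CC(X)\to HC_0(X)=A/(\rho R+[A,A]).\tag{5}$$
Applied to $X_p^0$ and $X_p$, it defines the right horizontal arrows of (3). The left horizontal arrows are the augmentations. The diagram commutes by naturality.

The left arrows are quasi-isomorphisms by Lemma 1.

For each $p\ge0$, the map $A_p\to Q_p$ has the form $T(u_1V\oplus u_2V)\to T(u_2V)$, a split surjection of free algebras. By Lemmas 2 and 3, the composites
$$CC(X_p^0)\to CC(A_p)\to(A_p)_\natural,\qquad CC(X_p)\to CC(Q_p)\to(Q_p)_\natural$$
are quasi-isomorphisms. These composites are the maps (5), so the right arrows of (3) are quasi-isomorphisms by (∗).

Finally, Lemma 2 shows, degree by degree, that
$$0\to R_*/[A_*,R_*]\to(A_*)_\natural\to(Q_*)_\natural\to0\tag{6}$$
is exact. ∎

**Proof of Theorem 1.** By Theorem 2, the three complexes in (6) have homology $L_n$, $HC_n(A)$ and $HC_n(X)$. Their long exact sequence is (1), once we identify its last three terms.

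The last two are given by (5). For $L_0$, the contraction in Lemma 1 shows that $R_1\to R_0\to R\to0$ is exact. Since $\varepsilon$ maps $[A_0,R_0]$ onto $[A,R]$, it induces $L_0\cong R/[A,R]$. The map from this term to $A/[A,A]$ is induced by $\rho$, because $\varepsilon$ is a morphism of crossed modules.

Next, the vertical arrows of (3) have quasi-isomorphic mapping cones. The left arrow is injective, since $A$ is a direct summand of $R^q\oplus A$, and its cokernel is $\gamma(X)$. The right arrow is surjective with kernel $R_*/[A_*,R_*]$. Hence $\gamma(X)$ is naturally quasi-isomorphic to $(R_*/[A_*,R_*])[1]$, and
$$H_{n+1}\gamma(X)\cong L_n\qquad\text{for all }n\in\mathbb Z,\tag{7}$$
where $L_n=0$ for $n<0$.

The first two cyclic columns of $\gamma(X)$ form $\beta(X)$, and the remaining columns form a shifted copy of $\gamma(X)$. This gives an exact sequence
$$0\to\beta(X)\to\gamma(X)\to\gamma(X)[2]\to0.$$
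By (7), its homology sequence is (2), followed by $0\to H_1\beta(X)\to L_0\to0$. All these maps are natural in $X$. ∎

## Appendix: excision

The other theorem announced in the abstract of [DIKL] is independent of Theorem 1. It is the case of Theorem 3 below in which $X'$ is an inclusion crossed module and the extension is linearly split. The proof in [DIKL, §3.4] compares spectral sequences and applies Wodzicki's theorem [W] twice.

Excision for general simplicial algebras is due to Donadze and Ladra [DL], so the statement below is not new. We record a proof by one filtration, in the manner of Guccione and Guccione [GG], that does not assume Wodzicki's theorem.

Here $k$ is a field of any characteristic. We use the Eilenberg–Zilber theorem: for simplicial vector spaces $M$ and $M'$, the tensor product of their chain complexes maps naturally and quasi-isomorphically to the chain complex of their degreewise tensor product.

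**Theorem 3.** *Let $0\to X'\to X\to X''\to0$ be a sequence of crossed modules that is exact on both components. Suppose that $H_*^{bar}(X')=0$, that is, the total $b'$-complex of $\mathfrak N_*X'$ is acyclic. Then there is a natural long exact sequence*
$$\cdots\to HH_n(X')\to HH_n(X)\to HH_n(X'')\to HH_{n-1}(X')\to\cdots,$$
*and likewise for $HC$.*

*Proof.* Let $0\to I\to B\to D\to0$ be the exact sequence of nerves, and take tensor products degreewise. Let $\Phi$ denote either the $b$-complex or the $b'$-complex, and put $K=\ker(\Phi B\to\Phi D)$. Up to sign, every column of the cyclic bicomplex is of one of these two kinds. By (∗), it suffices to prove that $\operatorname{Tot}(K/\Phi I)$ is acyclic.

For $i,j\ge0$, put
$$W_{i,j}=\bigoplus_{r\ge1}B^{\otimes i}\otimes I^{\otimes r}\otimes B^{\otimes j}.$$
These subspaces span $K$, and $W_{0,0}=\Phi I$. Order the pairs $(i,j)$ lexicographically. Let $G_{\le(i,j)}$ and $G_{<(i,j)}$ be the sums of the $W$'s over the indicated ranges.

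Let $(i,j)\ne(0,0)$. Apart from products of adjacent factors within $I^{\otimes r}$, every term of the differential sends $W_{i,j}$ into $G_{<(i,j)}$. Indeed, when $j=0$ the cyclic term of $b$ lands in $\sum_lW_{0,l}$, and in all other cases the term lands in $W_{i-1,j}$ or $W_{i,j-1}$. So the $G$'s are subcomplexes.

In each simplicial degree, extend a basis of $I$ to a basis of $B$. A basis tensor of $W_{i,j}$ lies in $G_{<(i,j)}$ exactly when one of its first $i$ factors, or the first of its last $j$ factors, lies in $I$. Therefore
$$G_{\le(i,j)}/G_{<(i,j)}=\bigoplus_{r\ge1}D^{\otimes i}\otimes I^{\otimes r}\otimes M_j,$$
where $M_0=k$ and $M_j=D\otimes B^{\otimes(j-1)}$ for $j\ge1$. The differential is $(-1)^ib'$ on the middle factor.

By Eilenberg–Zilber and (∗), the total complex of this quotient is quasi-isomorphic, up to a shift, to the total $b'$-complex of $I$ tensored with the chain complex of $D^{\otimes i}\otimes M_j$. It is therefore acyclic. The pairs $(i,j)$ are well ordered and homology commutes with increasing unions, so induction shows that $\operatorname{Tot}(K/\Phi I)$ is acyclic. ∎
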